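\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hp}{\mathcal{H}^p}
\newcommand{\QK}{\mathcal{Q}_K}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ddiv}{\operatorname{div}^2}

\begin{document}

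\title{Hardy spaces and quasilinear Beltrami equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beltrami equation, Blaschke condition, Hardy spaces, non-tangential maximal function, Plessner theorem, $p$-harmonic functions, quasiregular mappings}
\subjclass[2020]{(Primary) 30C62 (Secondary) 30H10, 30D40, 35J62}

\begin{abstract}
We prove that the main boundary theorems for analytic functions on the unit disc hold for all quasiregular mappings which solve an equation $f_{\bar z}=\mu(f)f_z+\nu(f)\overline{f_z}$ with measurable coefficients. This class contains the analytic functions, the quasiconformal mappings, and the complex gradients of solutions to elliptic equations $\sum a_{ij}(\nabla u)u_{ij}=0$. No condition is placed on the multiplicity of the mapping or on its omitted values.

We characterize $\Hp$, for every $0<p<\infty$, by non-tangential maximal functions and by boundary values. We also prove the theorems of Fatou, Plessner, Privalov and Nevanlinna, and show that for every such equation the zero sets of bounded solutions are exactly the Blaschke sequences. In particular, these are the critical sets of Lipschitz $p$-harmonic functions. The proofs rest on a matrix-valued Poincar\'e--Lelong formula, which takes the place of the subharmonicity of $\log|f|$.
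\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disc and $\T$ its boundary. For $0<p<\infty$, \emph{the Hardy space $\Hp$} consists of the continuous mappings $f:\D\to\C$ with
\[
\|f\|_{\Hp}:=\sup_{0<r<1}\Big(\int_\T|f(r\zeta)|^p\,|\ud\zeta|\Big)^{1/p}<\infty .
\]
An analytic function in $\Hp$ has a non-tangential limit function $\tilde f$, and its non-tangential maximal function $f^*$ lies in $L^p(\T)$. Unless $f\equiv0$, the function $\log|\tilde f|$ is integrable and the zeros of $f$ satisfy the Blaschke condition, see~\cite{D}. All of this comes from the subharmonicity of $\log|f|$. Jerison--Weitsman~\cite{JW}, Zinsmeister~\cite{Z} and Astala--Koskela~\cite{AK} built a parallel theory for quasiconformal mappings, based instead on injectivity.

For arbitrary quasiregular mappings there is no such theory. Because the boundary map in the Stoilow factorization can be singular~\cite{BA}, a bounded quasiregular mapping may have non-tangential limits almost nowhere, and a nonconstant quasiregular mapping may have limit zero almost everywhere, see e.g.~\cite{Kl}. The known positive results are of two kinds. One may ask that the Beltrami coefficients be regular functions of $z$, as in Baratchart--Leblond--Rigat--Russ~\cite{BLRR}, or that the quasiconformal factor behave well on $\T$, cf.~\cite{AG1}. Or one may restrict the multiplicity, as in~\cite{KMV}.

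Following the second route, Adamowicz and Gonz\'alez~\cite{AG2} characterized $\Hp$ in terms of $\tilde f$ and $f^*$, in all dimensions, for zero-free mappings subject to a multiplicity condition and to growth estimates of Miniowitz type. Their study is continued in~\cite{AC}. The aim stated in~\cite{AG2} is a theory which extends both the analytic and the quasiconformal one, and an application is given to gradients of planar $p$-harmonic functions. However, the hypotheses exclude even the bounded analytic function $\exp\frac{z+1}{z-1}$, and a $p$-harmonic gradient has no reason to satisfy them.

The goal of this paper is to obtain such a common theory in the plane. The three classes just mentioned share one feature: their Beltrami coefficients can be written as functions of the \emph{value} of the mapping.

\begin{defn}
Let $K\geq1$ and $k=\frac{K-1}{K+1}$, and let $\mu,\nu:\C\to\C$ be Borel functions with $|\mu|+|\nu|\leq k$. A \emph{solution} of the quasilinear Beltrami equation
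\begin{equation}\label{B}\tag{B}
 f_{\bar z}=\mu(f)\,f_z+\nu(f)\,\overline{f_z}
\end{equation}
is a continuous mapping of class $W^{1,2}_{loc}$ which satisfies \eqref{B} a.e. We write $f\in\QK$ if $f$ is a solution in $\D$ for some such $\mu$ and $\nu$.
\end{defn}

Examples are discussed in Section~\ref{ss-examples}. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $f\in\QK$ and $0<p<\infty$. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $f\in\Hp$,
\item[(2)] $f\in\mathcal H^s$ for some $s>0$, and $\tilde f\in L^p(\T)$,
\item[(3)] $f^*\in L^p(\T)$.
\end{itemize}
If they hold, then $\tilde f$ exists a.e., $f(r\,\cdot)\to\tilde f$ in $L^p(\T)$ as $r\to1$, and
\[
\|f\|_{\Hp}\approx\|f^*\|_{L^p(\T)}\approx\|\tilde f\|_{L^p(\T)}
\]
with constants depending only on $K$, $p$ and the aperture of the cones.
\end{theorem}

The first requirement in (2) cannot be dropped even for analytic functions, as $\exp\frac{1+z}{1-z}$ shows. The existence of $\tilde f$ follows from a result which needs no growth assumption at all. It extends the theorems of Plessner and of Luzin--Privalov, cf.~\cite{CL}.

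\begin{theorem}\label{thm-plessner}
Let $f\in\QK$ be nonconstant.
\begin{itemize}
\item[(1)] For a.e.\ $\zeta\in\T$, either $f$ has a finite non-tangential limit at $\zeta$, or $f(\Delta)$ is dense in $\C$ for every open triangle $\Delta\subset\D$ with a vertex at $\zeta$.
\item[(2)] If $X\subset\C\cup\{\infty\}$ is a Borel set of logarithmic capacity zero, then the set of points at which $f$ has a non-tangential limit belonging to $X$ has length zero.
\end{itemize}
\end{theorem}

The third result describes the zero sets, which turn out not to depend on the equation. Zeros are always repeated according to their local index.

\begin{theorem}\label{thm-zeros}
\
\begin{itemize}
\item[(1)] Let $f\in\QK$, $f\not\equiv0$, and $\sup_{r<1}\int_\T\log^+|f(r\zeta)|\,|\ud\zeta|<\infty$. Then $\tilde f$ exists a.e., $\log|\tilde f|\in L^1(\T)$, and the zeros $z_j$ of $f$ satisfy $\sum_j(1-|z_j|)<\infty$.
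\item[(2)] For every equation \eqref{B} and every sequence $(z_j)$ in $\D$ with $\sum_j(1-|z_j|)<\infty$, there is a bounded solution in $\D$ whose zeros are exactly the $z_j$.
\end{itemize}
\end{theorem}

The key tool is Theorem~\ref{thm-PL}. To each equation \eqref{B} it assigns a symmetric matrix function $M(w)$, whose eigenvalues are comparable to $\log|w|$ near $0$ and near $\infty$, such that every nonconstant solution satisfies
\[
\sum_{i,j=1}^2\partial_i\partial_j\,(M_{ij}\circ f)=2\pi\sum_{f(z)=0}\delta_z .
\]
For analytic functions $M(w)=\log|w|\,I$, and this is the Poincar\'e--Lelong formula. The usual equation for $\log|f|$ is in divergence form, and its elliptic measure may be singular. The identity above is in \emph{double} divergence form. Both derivatives can therefore be moved onto an explicit barrier, and the boundary term is an integral with respect to length.

We mention three applications, see Section~\ref{sec-hardy}.
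\smallskip

\noindent(1) A mapping in $\QK$ which omits a point on every circle $|w|=t$ belongs to $\Hp$ for some $p=p(K)>0$ (Corollary~\ref{cor-JW}). This is a Jerison--Weitsman theorem without a multiplicity condition.

\noindent(2) The Carleson embedding theorem holds in $\QK$ (Corollary~\ref{cor-carleson}).

\noindent(3) All three theorems apply to gradients of planar $p$-harmonic functions (Corollary~\ref{cor-pde}). By contrast, the Fatou theorem fails for these functions themselves, see Wolff~\cite{W}.
\smallskip

Several ingredients have well-known sources. The dual equation \eqref{Dual} below is the equation for conservation laws, or entropies, of a $2\times2$ system, cf.~\cite{L}. Linear families of quasiconformal mappings and equations in double divergence form appear together in~\cite{AN, AJ}, where they serve to estimate Jacobians. Our barrier is of the type introduced by Miller~\cite{Mi}. Sawtooth regions and the Marcinkiewicz integral are used as in~\cite{St}, and the fixed point scheme in Section~\ref{sec-hardy} goes back to Bojarski~\cite{Bo}. The method is planar, and we make no claim about dimensions $n\geq3$.

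\section{Preliminaries}

We write $d(z)=1-|z|$ and $f_r(z)=f(rz)$. For $\alpha>1$ and $\zeta\in\T$ let $\Gamma_\alpha(\zeta)=\{z\in\D:|z-\zeta|<\alpha\, d(z)\}$. Then $f^*(\zeta)=\sup_{\Gamma_\alpha(\zeta)}|f|$ for a fixed aperture $\alpha$, while $\tilde f(\zeta)$ is the limit of $f$ at $\zeta$, required to exist within every $\Gamma_\alpha(\zeta)$. Integrals over plane sets are taken with respect to area, and those over subsets of $\T$ with respect to length. Unless otherwise stated, the positive constants $c, C$ depend only on $K$.

For real symmetric $2\times2$ matrices we put $A:A'=\tr(AA')$, and inequalities are meant in the sense of quadratic forms. Thus $A\approx tI$ means $C^{-1}tI\leq A\leq CtI$. For a locally integrable symmetric matrix field $V$, the distribution $\ddiv V=\sum\partial_i\partial_jV_{ij}$ acts by $\varphi\mapsto\int V:D^2\varphi$.

\subsection{Quasiregular mappings.}
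A continuous mapping $f\in W^{1,2}_{loc}$ is \emph{$K$-quasiregular} if $|f_{\bar z}|\leq k|f_z|$ a.e., and \emph{$K$-quasiconformal} if it is also a homeomorphism. Solutions of \eqref{B} are $K$-quasiregular. We use the following standard facts, see~\cite[Chapters 3 and 5]{AIM}.

By the Stoilow factorization, $f$ is an analytic function of a $K$-quasiconformal mapping. If $f$ is nonconstant, then near any point $z_0$ we have $f=f(z_0)+\phi^m$, where $\phi$ is quasiconformal and $m$ is the local index. Images and preimages of null sets are null, the chain rule holds for compositions of quasiregular mappings, and
\begin{equation}\label{change}
\int g\,J_f=\int_\C\sum_{f(z)=a}g(z)\,\ud a\qquad\text{for Borel } g\geq0 .
\end{equation}
Locally bounded families of $K$-quasiregular mappings are normal, and locally uniform convergence implies weak convergence of the derivatives in $L^2_{loc}$. A $K$-quasiconformal mapping $F$ of $\C$ satisfies
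\begin{equation}\label{qs}
\frac{|F(w)-F(a)|}{|F(w')-F(a)|}\leq C\max\{t^K,t^{1/K}\},\qquad t=\frac{|w-a|}{|w'-a|}.
\end{equation}

The functions $|f|$ and $\log^+|f|$ are subsolutions of a uniformly elliptic equation in divergence form. Hence, by~\cite[Theorem 3.34]{HKM}, for $v=|f|^q$ with $q>0$, and for $v=\log(2+|f|)$,
\begin{equation}\label{submean}
v(z)\leq\frac{C}{r^2}\int_{B(z,r)}v,
\end{equation}
where in the first case $C$ depends also on $q$. The oscillation estimate for monotone Sobolev functions gives
\begin{equation}\label{oscil}
\big(\osc_{B(z,r/2)}f\big)^2\leq C\int_{B(z,r)}J_f .
\end{equation}
Finally, if $f$ is nonconstant and $Y$ is a compact subset of its domain, then
\begin{equation}\label{logint}
\sup_{a\in\C}\int_Y\log^+\frac1{|f-a|}<\infty .
\end{equation}
Indeed, where $f=f(z_0)+\phi^m$, the set $\{|f-a|<t\}$ is mapped by $\phi$ into $m$ discs of radius $t^{1/m}$, and $\phi^{-1}$ is locally H\"older continuous.

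\subsection{The class $\QK$.}\label{ss-examples}
If $f$ solves \eqref{B}, then so does $f_r$. If $T$ is a M\"obius transformation, then away from its poles $T\circ f$ solves an equation of the same form, with coefficients $\mu\circ T^{-1}$ and $(\nu\,T'/\overline{T'})\circ T^{-1}$. The following mappings belong to $\QK$.
\smallskip

(a) \emph{Every $K$-quasiconformal mapping $f$ of $\D$.} Take $\nu=0$, and let $\mu=(f_{\bar z}/f_z)\circ f^{-1}$ on $f(\D)$ and $\mu=0$ elsewhere.

(b) \emph{Every analytic function $g$}, and more generally $\phi\circ g$ with $\phi$ $K$-quasiconformal. Take $\mu=0$ and $\nu=(\phi_{\bar w}/\overline{\phi_w})\circ\phi^{-1}$.

(c) \emph{The complex gradient $f=u_z$} of a real solution $u\in W^{2,2}_{loc}(\D)$ of
\begin{equation}\label{pde}
\mathsf a(\nabla u):D^2u=0,
\end{equation}
where $\mathsf a$ is a Borel field of positive definite symmetric matrices whose eigenvalues have ratio at most $K$. Indeed, $\nabla u=2\bar f$ and $f_{\bar z}=\frac14\Delta u$, and \eqref{pde} is the same as \eqref{B} with
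\begin{equation}\label{pde-coeff}
\mu=\bar\nu=-\frac{\mathsf a_{11}-\mathsf a_{22}+2i\,\mathsf a_{12}}{2\tr\mathsf a},\qquad \mathsf a=\mathsf a(2\bar w).
\end{equation}

\subsection{Barriers and Green's formula.}
Let $\Lambda\geq1$. We call a symmetric matrix $A$ \emph{$\Lambda$-elliptic} if $tI\leq A\leq\Lambda tI$ for some $t\geq0$. The following lemma is proved in the Appendix.

\begin{lem}\label{lem-barrier}
There is $\beta=\beta(\Lambda)\in(0,1)$ with the following property. For every $b\in\C$ with $1<|b|\leq2$ there is $\varphi_b\in C^\infty(\overline\D)$ such that, on $\overline\D$,
\begin{itemize}
\item[(1)] $\varphi_b(z)\approx d(z)\,|z-b|^{-1-\beta}$ and $|D^j\varphi_b(z)|\leq C|z-b|^{-j-\beta}$ for $j=1,2$,
\item[(2)] $A:D^2\varphi_b(z)\leq-|z-b|^{-2-\beta}$ whenever $I\leq A\leq\Lambda I$.
\end{itemize}
The constants depend only on $\Lambda$.
\end{lem}

We also fix a nonnegative $\varphi_0\in C^\infty(\overline\D)$ which equals $|z|^{-\Lambda}-1$ for $|z|\geq\frac12$. There the eigenvalues of $D^2\varphi_0$ are $\Lambda(\Lambda+1)|z|^{-\Lambda-2}$ and $-\Lambda|z|^{-\Lambda-2}$. Thus, for every $\Lambda$-elliptic $A$,
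\begin{equation}\label{phi0}
d\leq\varphi_0\leq C(\Lambda)\,d\quad\text{and}\quad A:D^2\varphi_0\geq0\qquad\text{on }\{\tfrac12\leq|z|\leq1\}.
\end{equation}

\begin{lem}\label{lem-green}
Let $V$ be an integrable symmetric matrix field on $\D$ which is continuous on some annulus $\{r_0\leq|z|\leq1\}$. Suppose that $\ddiv V=\lambda$ is a nonnegative measure on $\D$. If $\varphi\in C^\infty(\overline\D)$ is nonnegative and vanishes on $\T$, then
\[
\int_\D\varphi\,\ud\lambda=\int_\D V:D^2\varphi+\int_\T\langle V(\zeta)\zeta,\zeta\rangle\,|\nabla\varphi(\zeta)|\,|\ud\zeta| .
\]
\end{lem}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$, and put $\kappa(t)=t\chi(t)$. Near $\T$ we have $\varphi=g\,d$, where $g$ is smooth and equals $|\nabla\varphi|$ on $\T$. We test the equation with $\varphi\,\chi(d/\ep)$. On $\{d\geq\ep\}$ this function is $\varphi$. On $\{d<\ep\}$ it is $\ep g\,\kappa(d/\ep)$, and its Hessian is $\ep^{-1}\kappa''(d/\ep)\,g\,\nabla d\otimes\nabla d+O(1)$. Since $\int_0^1\kappa''=1$, the formula follows as $\ep\to0$.
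\end{proof}

\section{The Poincar\'e--Lelong formula for quasilinear equations}\label{sec-PL}

In this section we construct matrix substitutes for $\log|w|$, $\log^+|w|$ and $|w|^q$. We then deduce a Poisson-type inequality, Proposition~\ref{prop-poisson}. Throughout, the coefficients $\mu$ and $\nu$ are fixed.

With \eqref{B} we associate the \emph{dual equation}
\begin{equation}\label{Dual}\tag{D}
\Phi_{\bar w}=-\nu(w)\,\Phi_w+\overline{\mu(w)}\;\overline{\Phi_w}.
\end{equation}
It lives in the target and is linear over $\R$. Its continuous $W^{1,2}_{loc}$ solutions are $K$-quasiregular, and locally uniform limits of solutions are solutions.

\begin{lem}\label{lem-closed}
Let $f$ be a nonconstant solution of \eqref{B} in a domain, and let $\Phi$ solve \eqref{Dual} in an open set $U$. Then the $1$-form $\re\big(\Phi(f)\,\ud z\big)$ is closed in $f^{-1}(U)$. That is, $\partial_y\re\Phi(f)=-\partial_x\im\Phi(f)$.
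\end{lem}

\begin{proof}
The assertion means that $(\Phi\circ f)_{\bar z}$ is real. By the chain rule, \eqref{B} and \eqref{Dual},
\[
(\Phi\circ f)_{\bar z}=\Phi_w\big(\mu f_z+\nu\overline{f_z}\big)+\Phi_{\bar w}\overline{f_z}=2\re\big(\mu\,\Phi_w\,f_z\big)\quad\text{a.e.},
\]
where $\mu$, $\nu$ and the derivatives of $\Phi$ are evaluated at $f(z)$.
\end{proof}

Next we produce solutions of \eqref{Dual} with a logarithmic singularity. The logarithms in the following lemma are defined on the universal cover of $\C\setminus\{a\}$ and vanish at a fixed base point over $a+1$.

\begin{lem}\label{lem-log}
For $a\in\C$ and $c\in\C\setminus\{0\}$ there is a unique $K$-quasiconformal mapping $F_{a,c}$ of $\C$ such that $F_{a,c}(a)=0$, $F_{a,c}(a+1)=1$, and the branches of
\[
\Phi_{a,c}:=c\log F_{a,c}
\]
solve \eqref{Dual} in $\C\setminus\{a\}$. The function $F_{a,c}(w)$ is continuous in $(a,w)$. With $\Phi_{a,0}:=0$, the map $c\mapsto\Phi_{a,c}$ is $\R$-linear.
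\end{lem}

\begin{proof}
\emph{Existence.} We may assume that $a=0$. Let $\mu_j,\nu_j$ equal $\mu,\nu$ on $\{1/j<|w|<j\}$ and vanish elsewhere. Denote by $\mathcal C$ and $\mathcal S$ the Cauchy and Beurling transforms, and choose $s>2$ with $k\|\mathcal S\|_{L^s\to L^s}<1$. By the contraction principle there is $h\in L^s(\C)$ with
\[
h=-\nu_j\Big(\frac cw+\mathcal Sh\Big)+\overline{\mu_j}\;\overline{\Big(\frac cw+\mathcal Sh\Big)} .
\]
This $h$ has compact support, so $\mathcal Ch$ is continuous and tends to $0$ at infinity. The function $c\log w+\mathcal Ch$ solves \eqref{Dual} with coefficients $\mu_j,\nu_j$. Hence
\[
F_j(w)=w\exp\frac{\mathcal Ch(w)-\mathcal Ch(1)}{c}
\]
is $K$-quasiregular in $\C$. Since $F_j(w)/w$ has a finite nonzero limit at infinity, $F_j$ is proper of degree one, and so it is a homeomorphism. It fixes $0$ and $1$. A subsequence of $(F_j)$ converges locally uniformly to a mapping with the required properties.

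\emph{Uniqueness and linearity.} Let $F_1,\dots,F_n$ be any mappings with the required properties for the numbers $c_1,\dots,c_n$, and suppose that $\sum t_lc_l=0$ with real $t_l$. It suffices to show that $\Psi:=\sum t_lc_l\log F_l$ vanishes. The periods cancel, so $\Psi$ is a single-valued solution of \eqref{Dual} in $\C\setminus\{a\}$.

Each map $\tau\mapsto\log F_l(a+e^\tau)$ is a $K$-quasiconformal mapping of $\C$ which commutes with translation by $2\pi i$. By \eqref{qs}, it sends unit discs to sets of uniformly bounded diameter. Therefore $\Psi(w)=O(1+|\log|w-a||)$. Write $\Psi=G\circ\phi$, where $\phi$ is a quasiconformal mapping of $\C$ with $\phi(a)=0$, and $G$ is analytic in $\C\setminus\{0\}$. By \eqref{qs}, $G$ grows at most logarithmically at $0$ and at $\infty$, so it is constant. As $\Psi(a+1)=0$, we get $\Psi=0$.

\emph{Continuity.} If $a_j\to a$, then the mappings $F_{a_j,c}$ form a normal family. Every limit has the defining properties of $F_{a,c}$, and hence equals it.
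\end{proof}

By linearity, $|c|^2\log|F_{a,c}(w)|=\re\big(\bar c\,\Phi_{a,c}(w)\big)$ is a real quadratic form in $c$. For $w\neq a$ we may thus define a symmetric matrix $M_a(w)$ by
\begin{equation}\label{def-M}
\langle M_a(w)\xi,\xi\rangle=|\xi|^2\log|F_{a,\,\xi_2+i\xi_1}(w)|,\qquad\xi=(\xi_1,\xi_2)\in\R^2\setminus\{0\}.
\end{equation}
It is continuous in $(a,w)$, and $M_a(a+1)=0$. We come to the central result of the section.

\begin{theorem}[Poincar\'e--Lelong formula]\label{thm-PL}
Let $f$ be a nonconstant solution of \eqref{B} in a domain, and let $a\in\C$. Then $M_a\circ f$ is locally integrable and
\begin{equation}\label{PL}
\ddiv(M_a\circ f)=2\pi\sum_{f(z)=a}\delta_z ,
\end{equation}
where each point is repeated according to its local index. Moreover,
\begin{equation}\label{M-growth}
\big(K^{-1}\log t-C\big)I\leq M_a(w)-M_a(w')\leq\big(K\log t+C\big)I\qquad\text{if }\ t=\frac{|w-a|}{|w'-a|}\geq1,
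\end{equation}
and
\begin{equation}\label{M-holder}
|M_a(w)-M_a(0)|\leq C\,|w/a|^{1/K}\qquad\text{if }\ a\neq0,\ |w|\leq|a|/2 .
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{M-growth} follows from \eqref{def-M} and \eqref{qs}, the latter used for both orders of $w$ and $w'$. Next, \eqref{qs} centered at $0$ gives $|F_{a,c}(w)/F_{a,c}(0)-1|\leq C|w/a|^{1/K}$. This proves \eqref{M-holder} when the right-hand side here is at most $\frac12$. Otherwise \eqref{M-holder} follows from \eqref{M-growth}.

In order to prove \eqref{PL}, write
\[
\log F_{a,1}(f)=u_1+i\theta_1,\qquad\log F_{a,i}(f)=u_2+i\theta_2,
\]
using the same lift of $f$ in both formulas. Then $\theta_1-\theta_2$ is single-valued off $f^{-1}(a)$. Inserting $\Phi_{a,\xi_2+i\xi_1}=\xi_2\Phi_{a,1}+\xi_1\Phi_{a,i}$ into \eqref{def-M}, we find
\[
M_a\circ f=\begin{pmatrix}u_2&\frac12(\theta_1-\theta_2)\\[2pt] \frac12(\theta_1-\theta_2)&u_1\end{pmatrix}.
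\]
Lemma~\ref{lem-closed}, applied to $\Phi_{a,1}(f)=u_1+i\theta_1$ and to $\Phi_{a,i}(f)=-\theta_2+iu_2$, shows that off $f^{-1}(a)$
\begin{equation}\label{CR}
\partial_yu_1=-\partial_x\theta_1,\qquad\partial_xu_2=\partial_y\theta_2 .
\end{equation}

Let $z_0\in f^{-1}(a)$ have local index $m$. Near $z_0$ each of the mappings $F_{a,1}\circ f$ and $F_{a,i}\circ f$ has the form $\phi^m$, with $\phi$ quasiconformal and $\phi(z_0)=0$. By \eqref{change} and the local quasisymmetry of $\phi$, the integral of $|D\phi|^2/|\phi|^2$ over $\{r<|z-z_0|<2r\}$ stays bounded as $r\to0$. So the integral of $|D\phi|/|\phi|$ over this annulus is $O(r)$, and the gradients of $u_1,u_2,\theta_1,\theta_2$ are integrable near $z_0$. Also $M_a\circ f$ is integrable near $z_0$, by \eqref{M-growth} and \eqref{logint}. Points are removable for $W^{1,1}$ in the plane, and therefore $M_a\circ f\in W^{1,1}_{loc}$.

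For a test function $\varphi$, integration by parts and \eqref{CR} now give
\begin{align*}
\int M_a(f):D^2\varphi&=-\int\Big[\big(\partial_xu_2+\partial_y(\theta_1-\theta_2)\big)\varphi_x+\partial_yu_1\,\varphi_y\Big]\\
&=\int\big(\partial_x\theta_1\,\varphi_y-\partial_y\theta_1\,\varphi_x\big).
\end{align*}
By a partition of unity we may assume that $\varphi$ is supported in a small disc. If the disc does not meet $f^{-1}(a)$, then $\theta_1$ is single-valued there, and the last integral is zero. If it meets $f^{-1}(a)$ only at $z_0$, then $\theta_1-m\arg(z-z_0)$ is a single-valued $W^{1,1}$ function. We may then replace $\theta_1$ by $m\arg(z-z_0)$, and the integral equals $2\pi m\,\varphi(z_0)$.
\end{proof}

We derive three positive definite matrix functions from $M_a$. By \eqref{M-growth} and $M_a(a+1)=0$, if $C_0=C_0(K)$ is large enough, then
\begin{equation}\label{def-N}
N_a(w):=C_0I-M_a(w)\approx\log\frac4{|w-a|}\,I\qquad\text{for }|a|,|w|\leq1,\ w\neq a,
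\end{equation}
and
\begin{equation}\label{def-L}
L(w):=C_0I+\int_0^1M_t(w)\,\ud t\approx\log(2+|w|)\,I\qquad\text{for }w\in\C .
\end{equation}
The function $L$ is continuous, since the logarithmic singularity of the integrand is uniformly integrable. By \eqref{PL} and the Fubini theorem, $\ddiv(L\circ f)\geq0$ for every solution $f$. The third function replaces $|w|^q$.

\begin{lem}\label{lem-W}
There is $q_0=q_0(K)>0$ with the following property. Let $0<q\leq q_0$, and let $a:(0,\infty)\to\C$ be a Borel function with $|a(t)|=t$. Then
\[
W(w):=q^2\int_0^\infty\big(M_{a(t)}(w)-M_{a(t)}(0)\big)\,t^{q-1}\,\ud t
\]
is continuous on $\C$, and $W(w)\approx|w|^qI$ with constants depending only on $K$. Every solution $f$ of \eqref{B} satisfies $\ddiv(W\circ f)\geq0$, with equality if $f$ omits all the values $a(t)$.
\end{lem}

\begin{proof}
Let $s=|w|>0$ and $q\leq1/(2K)$, and put $P(t)=M_{a(t)}(w)-M_{a(t)}(0)$. For $t\leq s/2$, estimate \eqref{M-growth} gives
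\[
\Big(K^{-1}\log\frac s{2t}-C\Big)I\leq P(t)\leq\Big(K\log\frac s{2t}+C\Big)I .
\]
We have $q^2\int_0^{s/2}\log\frac s{2t}\;t^{q-1}\ud t=(s/2)^q$ and $q^2\int_0^{s/2}t^{q-1}\ud t=q(s/2)^q$. So the contribution of this range to $W(w)$ lies between $(K^{-1}-Cq)(s/2)^qI$ and $(K+Cq)(s/2)^qI$.

For $s/2<t<2s$ we have $|w-a(t)|\geq|s-t|$, and hence $|P(t)|\leq C\log\frac{2s}{|s-t|}$ by \eqref{M-growth}. For $t\geq2s$ we have $|P(t)|\leq C(s/t)^{1/K}$ by \eqref{M-holder}. These two ranges contribute a matrix of norm at most $Cq^2s^q$. Thus $W(w)\approx s^qI$ once $q$ is small enough.

The same bounds give the uniform integrability needed for the continuity of $W$. They also show that $q^2\int|P(t)|\,t^{q-1}\ud t\leq Cs^q$. The Fubini theorem therefore applies, and the last assertion follows from \eqref{PL}. (It is trivial for constant $f$.)
\end{proof}

\emph{From now on we fix $\Lambda=\Lambda(K)$ so large that the matrices in \eqref{def-N}, \eqref{def-L} and Lemma~\ref{lem-W} are $\Lambda$-elliptic.} The exponent $\beta$ and the functions $\varphi_b$, $\varphi_0$ refer to this $\Lambda$.

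\begin{prop}\label{prop-poisson}
Let $f\in\QK$ be continuous on $\overline\D$. Let $v=\log(2+|f|)$, or $v=|f|^q$ with $0<q\leq q_0$. Then
\begin{equation}\label{poisson}
v(z)\leq C\int_\T\frac{d(z)^\beta}{|\zeta-z|^{1+\beta}}\,v(\zeta)\,|\ud\zeta|,\qquad z\in\D,
\end{equation}
where $C$ depends only on $K$ and $q$.
\end{prop}

\begin{proof}
Let $V=L\circ f$ or $V=W\circ f$, respectively, where $a(t)=t$. Then $V\approx vI$ and $\ddiv V\geq0$. Let $b$ be the point with $|b|=1+d(z)$ on a ray from $0$ through $z$. Lemma~\ref{lem-green} with $\varphi=\varphi_b$, together with Lemma~\ref{lem-barrier}, gives
\[
\int_\D\frac{v(\tau)}{|\tau-b|^{2+\beta}}\leq-C\int_\D V:D^2\varphi_b\leq C\int_\T\frac{v(\zeta)}{|\zeta-b|^{1+\beta}}\,|\ud\zeta| .
\]
We have $|\tau-b|\leq3d(z)$ for $\tau\in B(z,d(z)/2)$, and $|\zeta-z|\leq3|\zeta-b|$ for $\zeta\in\T$. It remains to apply \eqref{submean} on $B(z,d(z)/2)$.
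\end{proof}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\T$. Since $\beta>0$, a dyadic decomposition of the kernel shows that \eqref{poisson} implies
\begin{equation}\label{maximal}
v^*\leq C\,\mathcal M(v|_\T),
\end{equation}
with $C$ depending also on the aperture.

\section{Non-tangential limits}\label{sec-limits}

The purpose of this section is to prove Theorem~\ref{thm-plessner}. The classical argument maps a sawtooth region conformally onto the disc, but this would destroy the form of \eqref{B}. Instead, we test \eqref{PL} with a function supported in the sawtooth.

Let $E\subset\T$ be compact and nonempty, and let $\rho(z)$ be the distance along $\T$ from $z/|z|$ to $E$. For $0<h\leq\frac12$ put
\[
\Om(E,h)=\{z\in\D:\ \rho(z)<d(z)<h\}.
\]
If $\zeta$ is a density point of $E$, then $\Om(E,h)$ contains all points of any cone $\Gamma_\alpha(\zeta)$ which are close enough to $\zeta$.

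\begin{prop}\label{prop-local}
Let $f$ be a nonconstant solution of \eqref{B} in a domain containing $\D\cap\overline{\Om(E,h_0)}$, and let $|f|\leq1$ on $\Om(E,h_0)$. Then $\tilde f$ exists a.e.\ on $E$. Moreover, $\{\zeta\in E:\tilde f(\zeta)\in X\}$ has length zero for every Borel set $X$ of logarithmic capacity zero.
\end{prop}

\begin{proof}
It is enough to prove both assertions on subsets $G\subset E$ with $|E\setminus G|$ arbitrarily small.
\smallskip

\noindent{\sc Step 1:} \emph{a test function.} Let $0<h\leq h_0$ and $\Om=\Om(E,h)$. Let $I_j$ be the components of $\T\setminus E$, with endpoints $\zeta_j^\pm$. Set
\[
\ell_j=\min\{|I_j|,h\},\qquad b_j^\pm=(1+\ell_j)\zeta_j^\pm,
\]
and
\[
S=\sum_{j,\pm}\ell_j^{1+\beta}\varphi_{b_j^\pm},\qquad H(z)=\sum_{j,\pm}\frac{\ell_j^{1+\beta}}{|z-b_j^\pm|^{1+\beta}} .
\]
By Lemma~\ref{lem-barrier}, the first series converges in $C^2_{loc}(\D)$ and $S\approx d\,H$.

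Suppose that $z\in\D$ and $\rho(z)=d(z)<h$. Then $z/|z|$ lies in some $I_j$ and $d(z)\leq\ell_j$. Hence $z$ is within distance $3\ell_j$ of $b_j^+$ or $b_j^-$, and so $H(z)\geq\frac19$. In view of \eqref{phi0}, we can choose $C_1=C_1(K)$ such that
\[
\psi:=\varphi_0-C_1S
\]
is nonpositive at all such points. On $\Om$ we have, for some $C_2=C_2(K)$,
\begin{equation}\label{psi}
(1-C_2H)\,d\leq\psi\leq C\,d,\qquad A:D^2\psi\geq0\quad\text{for all $\Lambda$-elliptic }A .
\end{equation}

Let $G$ be the set of density points $\zeta$ of $E$ with $C_2H(\zeta)<\frac12$. We have $\int_\T H\leq C\sum_j\ell_j$, which tends to $0$ with $h$. So $|E\setminus G|$ is as small as we wish when $h$ is small. If $z\in\Gamma_\alpha(\zeta)$ and $|b|>1$, then $|\zeta-b|\leq(1+\alpha)|z-b|$. By dominated convergence, $H(z)\to H(\zeta)$ as $z\to\zeta\in G$ non-tangentially. Thus, for $\zeta\in G$ and $\alpha>1$,
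\begin{equation}\label{cone}
z\in\Om\quad\text{and}\quad\psi(z)\geq\tfrac12d(z)\qquad\text{for all $z\in\Gamma_\alpha(\zeta)$ close to }\zeta .
\end{equation}

\noindent{\sc Step 2:} \emph{a Jensen inequality.} From here on the constants may depend on $f$, $E$ and $h$, but not on $a$ or $\ep$. Let $0\leq\chi\leq1$ be smooth, with $\chi=1$ on $\{d\leq h/4\}$ and $\chi=0$ on $\{d\geq h/2\}$. Let $\eta$ be smooth and convex on $\R$, with $\eta=0$ on $(-\infty,1]$ and $\eta'=1$ on $[2,\infty)$. Put $\eta_\ep(t)=\ep\,\eta(t/\ep)$.

The function $\varphi=\chi\,\eta_\ep(\psi)$ is $C^2$ on $\Om$. It has compact support there, because $\psi\leq Cd$ and $\psi\leq0$ on the lateral boundary of $\Om$. Its Hessian is
\[
D^2\varphi=\chi\,\eta_\ep'(\psi)\,D^2\psi+\chi\,\eta_\ep''(\psi)\,\nabla\psi\otimes\nabla\psi+O(1)\,\mathbf 1_Y,\qquad Y=\overline\Om\cap\{\tfrac h4\leq d\leq\tfrac h2\}.
\]
Let $|a|\leq1$. By \eqref{PL} we have $2\pi\sum_{f(z)=a}\varphi(z)+\int_\Om N_a(f):D^2\varphi=0$, where the sum is over $z\in\Om$. Using \eqref{def-N}, \eqref{psi} and \eqref{logint}, we obtain
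\begin{equation}\label{jensen-ep}
\sum_{z\in\Om,\ f(z)=a}\varphi(z)+\int_\Om\chi\,\eta_\ep''(\psi)\,|\nabla\psi|^2\log\frac4{|f-a|}\leq C\int_Y\log\frac4{|f-a|}\leq C .
\end{equation}

Fix $\zeta\in G$. If $\ep$ is small, then by \eqref{psi} and \eqref{cone} the function $r\mapsto\psi(r\zeta)$ is at least $2\ep$ at $r=1-4\ep$, and it tends to $0$ as $r\to1$. Since $\eta_\ep''\leq C/\ep$, the Cauchy--Schwarz inequality along this radius gives
\[
1\leq\Big(\int_{1-4\ep}^1\eta_\ep''(\psi)\,|\nabla\psi|\,\ud r\Big)^2\leq C\int_{1-4\ep}^1\eta_\ep''(\psi)\,|\nabla\psi|^2\,\ud r .
\]
We let $\ep\to0$ in \eqref{jensen-ep}. By the Fatou lemma,
\begin{equation}\label{jensen}
\sum_{z\in\Om,\ f(z)=a}\chi(z)\psi^+(z)+\int_G\liminf_{r\to1}\,\log\frac4{|f(r\zeta)-a|}\,|\ud\zeta|\leq C\qquad\text{for all }|a|\leq1 .
\end{equation}

\noindent{\sc Step 3:} \emph{existence of limits.} Integrating \eqref{jensen} in $a$ and using \eqref{change}, we get $\int_\Om\chi\psi^+J_f<\infty$. By the Fubini theorem, for a.e.\ $\zeta$ the function $\chi\psi^+J_f/d$ is integrable over $\Om\cap\Gamma_\alpha(\zeta)$ for every $\alpha$. By \eqref{cone}, for a.e.\ $\zeta\in G$ the Jacobian $J_f$ is integrable near $\zeta$ in every cone. Then \eqref{oscil} shows that for these $\zeta$
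\begin{equation}\label{osc0}
\lim_{r\to1}\ \osc_{\Gamma_\alpha(\zeta)\cap\{|z|=r\}}f=0\qquad\text{for every }\alpha>1 .
\end{equation}
It therefore suffices to find radial limits.

Fix a lift of the disc $\{|w|<2\}$ to the universal cover of $\C\setminus\{2\}$, and let $\Phi^c$ be the corresponding branch of $\Phi_{2,c}$. The map $c\mapsto\Phi^c$ is $\R$-linear, and $\Phi^c$ is injective for $c\neq0$. Let $g=\Phi^c\circ f$ with $c\in\{1,i\}$. We claim that
\begin{equation}\label{tangential}
\lim_{r\to1}\re\big(i\zeta\,g(r\zeta)\big)\quad\text{exists for a.e. }\zeta\in G .
\end{equation}

Let $e^{i\theta_0}\in E$. The set $\Om'=\{re^{i\theta}\in\Om:|\theta-\theta_0|<h/2\}$ is a bi-Lipschitz image of a rectangle. On it the form $\re(g\,\ud z)$ is bounded and continuous, and it is closed by Lemma~\ref{lem-closed}. So it has a Lipschitz primitive $U$ on $\Om'$, which we extend to a Lipschitz function on $\C$. Let $\zeta=e^{i\theta}\in G$, with $|\theta-\theta_0|<h/2$, be a point at which \eqref{osc0} holds and the derivative $\lambda=\frac{\ud}{\ud\theta}U(e^{i\theta})$ exists. Almost every point of $G$ in this arc has these properties.

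Fix $T>1$. For small $t=1-r$ the arc $\{re^{is}:\theta\leq s\leq\theta+Tt\}$ lies in $\Om'\cap\Gamma_{T+2}(\zeta)$. Integrating $\ud U$ along it and using \eqref{osc0}, we find
\[
U(re^{i(\theta+Tt)})-U(re^{i\theta})=Tt\,\big[\re\big(i\zeta g(r\zeta)\big)+o(1)\big].
\]
The left-hand side differs from $U(e^{i(\theta+Tt)})-U(e^{i\theta})=Tt\,[\lambda+o(1)]$ by at most $2t\operatorname{Lip}(U)$. Hence
\[
\limsup_{r\to1}\big|\re\big(i\zeta g(r\zeta)\big)-\lambda\big|\leq\frac{2\operatorname{Lip}(U)}T .
\]
We let $T\to\infty$. Finitely many arcs $|\theta-\theta_0|<h/2$ cover $E$, so \eqref{tangential} follows.

Suppose now that \eqref{tangential} holds at $\zeta$ for both $c=1$ and $c=i$, and let $w,w'$ be cluster values of $f(r\zeta)$ as $r\to1$. Then the $\R$-linear map $c\mapsto\Phi^c(w)-\Phi^c(w')$ sends $\C$ into the line $\{\tau:\re(i\zeta\tau)=0\}$. It must vanish at some $c\neq0$, and the injectivity of $\Phi^c$ gives $w=w'$. Thus $\tilde f$ exists a.e.\ on $G$.
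\smallskip

\noindent{\sc Step 4:} \emph{sets of capacity zero.} Let $\sigma$ be the image of the length measure on $G$ under $\tilde f$. It is supported in $\overline\D$, and \eqref{jensen} says that $\int\log\frac4{|w-a|}\,\ud\sigma(w)\leq C$ for $|a|\leq1$. So $\sigma$ has finite logarithmic energy, and it vanishes on Borel sets of capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-plessner}]
Let $Z$ be the set of $\zeta\in\T$ at which the second alternative in (1) fails. It contains every point at which $f$ has a non-tangential limit, finite or not. It is covered by the countably many closed sets
\[
Z_{\Delta,B}=\{\zeta\in\T:\ f(\zeta\Delta)\cap B=\emptyset\}.
\]
Here $\Delta\subset\D$ is an open triangle with one vertex at $1$ and two rational vertices in $\D$, and $B=B(w_0,t)$ is an open disc with rational center and radius.

Fix $\Delta$ and $B$. For $z$ near $\T$, the set $\{\zeta:z\in\zeta\Delta\}$ contains an arc of length at least $c\,d(z)$ within distance $Cd(z)$ of $z$, with constants depending on $\Delta$. Consequently, if $\zeta$ is a density point of $Z_{\Delta,B}$, then $f(z)\notin B$ for all $z$ close to $\zeta$ in any given cone. So almost all of $Z_{\Delta,B}$ is covered by the compact sets
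\[
E_j=\big\{\zeta\in\T:\ f\big(\Om(\{\zeta\},1/j)\big)\cap B=\emptyset\big\},\qquad j\geq2 .
\]
The mapping $g=t/(f-w_0)$ solves an equation of the form \eqref{B} in $\D\setminus f^{-1}(w_0)$, and $|g|\leq1$ on $\Om(E_j,1/j)$. By Proposition~\ref{prop-local}, $\tilde g$ exists a.e.\ on $E_j$, and it a.e.\ avoids any prescribed Borel set of capacity zero. In particular $\tilde g\neq0$ a.e.\ on $E_j$, so that $\tilde f$ is finite. Since M\"obius transformations preserve sets of capacity zero, both assertions follow.
\end{proof}

\section{Characterization of Hardy spaces}\label{sec-hardy}

We now prove Theorem~\ref{thm-main}. After that we treat mappings with omitted values, Carleson measures and zero sets, and we finish with elliptic equations of second order.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $f$ is nonconstant.

{\bf (1) $\Rightarrow$ (3)} Let $q=\min\{q_0,p/2\}$. By \eqref{maximal} applied to $f_r$, and the boundedness of $\mathcal M$ on $L^{p/q}(\T)$, we have $\|(f_r)^*\|_{L^p(\T)}\leq C\|f_r\|_{L^p(\T)}$. Since $f^*\leq\liminf_{r\to1}(f_r)^*$, the Fatou lemma gives
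\begin{equation}\label{HL}
\|f^*\|_{L^p(\T)}\leq C\liminf_{r\to1}\|f_r\|_{L^p(\T)}\leq C\|f\|_{\Hp}.
\end{equation}

{\bf (3) $\Rightarrow$ (1), (2)} We have $|f_r|\leq f^*$ on $\T$, and so $\|f\|_{\Hp}\leq\|f^*\|_{L^p(\T)}$. As $f^*<\infty$ a.e., Theorem~\ref{thm-plessner} shows that $\tilde f$ exists a.e. By dominated convergence, $f_r\to\tilde f$ in $L^p(\T)$. Thus $\|\tilde f\|_{L^p(\T)}\leq\|f\|_{\Hp}$, and the first inequality in \eqref{HL} becomes $\|f^*\|_{L^p(\T)}\leq C\|\tilde f\|_{L^p(\T)}$. This also proves the equivalence of the norms.

{\bf (2) $\Rightarrow$ (3)} Let $q=\min\{q_0,s,p/2\}$. Then $f\in\mathcal H^q$, and by what we have proved $|f_r|^q\to|\tilde f|^q$ in $L^1(\T)$. We apply \eqref{poisson} to $f_r$ and let $r\to1$. This yields $(f^*)^q\leq C\mathcal M(|\tilde f|^q)$, and the right-hand side belongs to $L^{p/q}(\T)$.
\end{proof}

\subsection*{The Jerison--Weitsman theorem without a multiplicity condition}

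The next hypothesis is the one used in~\cite{AG2} to obtain the Miniowitz estimates. In $\QK$ it suffices by itself. We do not claim that the exponent $q_0$ is sharp.

\begin{cor}\label{cor-JW}
Suppose that $f\in\QK$ omits a point of the circle $\{|w|=t\}$ for every $t>0$. Then
\[
\|f\|_{\mathcal H^{q_0}}\leq C\max_{|z|\leq1/2}|f(z)| .
\]
Consequently, for every $p>0$ we have $f\in\Hp$ if and only if $\tilde f\in L^p(\T)$.
\end{cor}

\begin{proof}
We may assume that $f$ is nonconstant, so that $\C\setminus f(\D)$ is closed. Let $a(t)=te^{i\theta}$, where $\theta\geq0$ is the least number for which this value is omitted. This is a Borel function of $t$. The matrix $W$ of Lemma~\ref{lem-W} with $q=q_0$ satisfies $\ddiv(W\circ f_r)=0$. Lemma~\ref{lem-green} with $\varphi=\varphi_0$, together with \eqref{phi0}, gives
\[
\int_\T|f_r|^{q_0}\leq-C\int_\D W(f_r):D^2\varphi_0\leq C\int_{\{|z|<1/2\}}|f_r|^{q_0}.
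\]
The last assertion now follows from Theorem~\ref{thm-main}.
\end{proof}

\subsection*{Carleson measures}

\begin{cor}\label{cor-carleson}
Let $\gamma\geq1$, and let $\sigma$ be a measure on $\D$ with $\sigma(\D\cap B(\zeta,r))\leq r^\gamma$ for all $\zeta\in\T$ and $r>0$. Then for $f\in\QK$ and $0<p<\infty$,
\[
\int_\D|f|^{\gamma p}\,\ud\sigma\leq C(K,p,\gamma)\,\|f\|_{\Hp}^{\gamma p}.
\]
In particular, $\QK\cap\Hp\subset L^{2p}(\D)$.
\end{cor}

\begin{proof}
Take the aperture $\alpha=2$. The set $\{|f|>t\}$ is covered by the tents over the components of $\{f^*>t\}$. Hence
\[
\sigma(\{|f|>t\})\leq C|\{f^*>t\}|^\gamma\leq C\big(t^{-p}\|f^*\|^p_{L^p(\T)}\big)^{\gamma-1}|\{f^*>t\}| .
\]
Multiply by $t^{\gamma p-1}$, integrate in $t$, and apply Theorem~\ref{thm-main}.
\end{proof}

\subsection*{The Nevanlinna class and zero sets}

\begin{proof}[Proof of Theorem~\ref{thm-zeros}(1)]
We may assume that $f$ is nonconstant. The functions $v_r=\log(2+|f_r|)$ are bounded in $L^1(\T)$, and hence in $L^1(\D)$. By \eqref{maximal} and the weak type estimate for $\mathcal M$, we have $|\{v_r^*>t\}|\leq C(f)/t$ for all $r$. It follows that $f^*<\infty$ a.e., and $\tilde f$ exists a.e.\ by Theorem~\ref{thm-plessner}.

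Put $N(w)=N_0(w)$ for $0<|w|\leq1$ and $N(w)=0$ for $|w|>1$. This matrix is $\Lambda$-elliptic, and
\[
M_0(w)=-N(w)+O\big(\log(2+|w|)\big).
\]
Choose $r>\frac12$ such that $f$ has no zeros on $\{|z|=r\}$. We apply Lemma~\ref{lem-green} to $V=M_0\circ f_r$ and $\varphi=\varphi_0$. By \eqref{PL}, \eqref{def-N} and \eqref{phi0},
\[
\sum_{|z_j|<r}\varphi_0(z_j/r)+\int_\T\log^+\frac1{|f_r|}\leq C\int_\T v_r+C\int_\D v_r+C\int_{\{|z|<1/2\}}\log^+\frac1{|f_r|}.
\]
The right-hand side stays bounded as $r\to1$, by \eqref{logint}. The Fatou lemma now gives the Blaschke condition and the integrability of $\log^+(1/|\tilde f|)$. It also gives the integrability of $\log^+|\tilde f|$, directly from the hypothesis.
\end{proof}

For the converse we need to pass to the limit in equations with discontinuous coefficients.

\begin{lem}\label{lem-limit}
Let $K$-quasiregular mappings $f_l$ converge locally uniformly in $\D$ to a nonconstant mapping $f$. Let $\mu_l$ and $\mu$ be uniformly bounded Borel functions with $\mu_l\to\mu$ a.e.\ in $\C$. Then $\mu_l\circ f_l\to\mu\circ f$ in $L^2(\D)$.
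\end{lem}

\begin{proof}
It suffices to prove convergence in measure near each point $z_0$ outside the discrete branch set of $f$. For large $l$ the mappings $f_l$ are injective on a fixed neighborhood of $z_0$. Their inverses are then uniformly bounded $K$-quasiconformal mappings of a fixed disc about $f(z_0)$. By higher integrability, the Jacobians of the inverses are bounded in $L^{1+\ep}$ on a smaller disc $B'$, for some $\ep>0$. By H\"older's inequality there are a disc $B$ about $z_0$, an exponent $t<\infty$, and a constant $C'$ such that
\[
\int_B|g\circ f_l|\leq C'\|g\|_{L^t(B')}
\]
for all Borel $g$ and all large $l$, and the same holds for $f$. We use this with $g=\mu_l-\mu$ and with $g=\mu-\mu'$, where $\mu'$ is continuous and close to $\mu$ in $L^t(B')$. Since $\mu'\circ f_l\to\mu'\circ f$ uniformly on $B$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zeros}(2)]
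For the empty sequence we take $f=1$.
\smallskip

\noindent{\sc Step 1.} \emph{Given $z_1,\dots,z_n$, there is a solution $f$ with exactly these zeros which is continuous on $\overline\D$ and has $|f|=1$ on $\T$.}

We use the operators
\[
\mathcal Th(z)=\frac1\pi\int_\D\Big(\frac{h(\tau)}{z-\tau}-\frac{z\,\overline{h(\tau)}}{1-z\bar\tau}\Big)\,\ud\tau,\qquad\mathcal S_\D h=(\mathcal Th)_z ,
\]
where $\ud\tau$ is the area element, see~\cite[Chapter 4]{AIM}. They satisfy $(\mathcal Th)_{\bar z}=h$ in $\D$ and $\re\mathcal Th=0$ on $\T$. The operator $\mathcal S_\D$ is an isometry of $L^2(\D)$, and $k\|\mathcal S_\D\|_{L^s\to L^s}<1$ for some $s>2$. For this $s$ the operator $\mathcal T:L^s(\D)\to C(\overline\D)$ is compact.

Let $B$ be a finite Blaschke product with zeros $z_1,\dots,z_n$, and let $\chi_l$ be the characteristic function of $\{|B|>1/l\}$. Choose continuous functions $\mu_l,\nu_l$ which vanish near $0$, satisfy $|\mu_l|+|\nu_l|\leq k$, and tend to $\mu,\nu$ a.e. Given $\sigma\in C(\overline\D)$, put $g=Be^\sigma$ and consider the equation
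\[
h=\chi_l\,\mu_l(g)\Big(\frac{B'}B+\mathcal S_\D h\Big)+\chi_l\,\nu_l(g)\,\frac{\bar g}{g}\;\overline{\Big(\frac{B'}B+\mathcal S_\D h\Big)} .
\]
By the contraction principle it has a unique solution $h\in L^s(\D)$. This solution depends continuously on $\sigma$, and its norm is bounded independently of $\sigma$. By the Schauder theorem, the map $\sigma\mapsto\mathcal Th$ has a fixed point. For this $\sigma$ the mapping $f_l=Be^\sigma$ satisfies
\[
(f_l)_{\bar z}=\chi_l\Big(\mu_l(f_l)\,(f_l)_z+\nu_l(f_l)\,\overline{(f_l)_z}\Big).
\]
It is $K$-quasiregular, it has the same zeros as $B$, and $|f_l|=1$ on $\T$.

By the Stoilow factorization, $f_l=B_l\circ\phi_l$. Here $\phi_l$ is a $K$-quasiconformal self-map of $\D$ fixing $0$, and $B_l$ is a finite Blaschke product with zeros $\phi_l(z_1),\dots,\phi_l(z_n)$. Along a subsequence, $\phi_l$ and $B_l$ converge uniformly on $\overline\D$ to mappings of the same kind. The limit $f$ of $f_l$ thus has the required zeros and boundary modulus. It solves \eqref{B} by Lemma~\ref{lem-limit} and the weak convergence of the derivatives.
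\smallskip

\noindent{\sc Step 2.} Let $(z_j)$ be infinite, and let $f_n$ now denote the solution given by Step 1 for $z_1,\dots,z_n$. Then $|f_n|\leq1$. Lemma~\ref{lem-green} with $V=M_0\circ f_n$ and $\varphi=1-|z|^2$ gives
\[
2\pi\sum_{j\leq n}(1-|z_j|^2)=-2\int_\D\tr M_0(f_n)+2\int_\T\langle M_0(f_n)\zeta,\zeta\rangle\,|\ud\zeta| .
\]
The last integral is bounded, because $|f_n|=1$ on $\T$. By \eqref{def-N} we conclude that
\[
\int_\D\log\frac1{|f_n|}\leq C\Big(1+\sum_{j}(1-|z_j|)\Big).
\]
A subsequence of $(f_n)$ converges locally uniformly to a mapping $f$ with $|f|\leq1$. The last estimate shows that $f\not\equiv0$. Since $f(z_1)=0$, the mapping $f$ is nonconstant. It solves \eqref{B} by Lemma~\ref{lem-limit}. The topological degree is stable under uniform convergence, so the zeros of $f$ are exactly the $z_j$, with the right indices.
\end{proof}

\subsection*{Theorem~\ref{thm-main} and $p$-harmonic functions}

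Let $1<p<\infty$. A $p$-harmonic function, that is, a weak solution of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0$, belongs in the plane to $C^1\cap W^{2,2}_{loc}$, see~\cite{BI, Ma}. It solves \eqref{pde} with
\[
\mathsf a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad\mathsf a(0)=I,\qquad K=\max\Big\{p-1,\frac1{p-1}\Big\}.
\]
For such functions, part (1) of the next corollary was obtained in~\cite{AG2} under three additional assumptions: that $\nabla u$ has no zeros, satisfies the Miniowitz estimates, and satisfies the multiplicity condition.

\begin{cor}\label{cor-pde}
The following statements hold for $p$-harmonic functions in $\D$, and also for the $W^{2,2}_{loc}$ solutions of any fixed equation \eqref{pde}.
\begin{itemize}
\item[(1)] For every solution $u$ and every $0<q<\infty$ we have $\|(\nabla u)^*\|_{L^q(\T)}\approx\|\nabla u\|_{\mathcal H^q}$. If these quantities are finite, then $\nabla u$ has non-tangential limits a.e., and their $L^q$-norm is comparable to both.
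\item[(2)] If a solution $u$ is not affine, then $\nabla u$ satisfies both conclusions of Theorem~\ref{thm-plessner}.
\item[(3)] A sequence $(z_j)$ in $\D$ is the sequence of critical points of a nonconstant Lipschitz solution if and only if $\sum_j(1-|z_j|)<\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Since $u_z\in\QK$, only the sufficiency in (3) needs an argument. Theorem~\ref{thm-zeros}(2) provides a bounded solution $f$ of \eqref{B}, with the coefficients \eqref{pde-coeff}, whose zeros are the $z_j$. As $\nu=\bar\mu$, the derivative $f_{\bar z}$ is real. Hence $2\re(f\,\ud z)=\ud u$ for a real Lipschitz function $u\in W^{2,2}_{loc}(\D)$. Then $u_z=f$, and $u$ solves \eqref{pde}.

In the $p$-harmonic case, the field $|\nabla u|^{p-2}\nabla u$ is bounded and has zero divergence off the discrete set $\{z_j\}$. It therefore has zero divergence in $\D$, and $u$ is $p$-harmonic.
\end{proof}

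\section*{Appendix}

Here we construct the barriers used in Sections~\ref{sec-PL} and~\ref{sec-limits}. The constants depend only on $\Lambda$.

\begin{proof}[Proof of Lemma~\ref{lem-barrier}]
On $\overline\D$ put
\[
R=|z-b|,\qquad\omega=\frac{1-|z|^2}{R},\qquad\tau=R\,|\nabla\omega| .
\]
Since $d\leq R\leq3$, we have $\frac13(1-|z|^2)\leq\omega\leq2$. Differentiating the identity $R\omega=1-|z|^2$ once and twice, we get
\begin{gather*}
R\,\nabla\omega+\omega\,\nabla R=-2z,\\
R\,D^2\omega+\nabla\omega\otimes\nabla R+\nabla R\otimes\nabla\omega+\omega\,D^2R=-2I .
\end{gather*}
The first identity gives $\tau\leq4$ and $\tau+\omega\geq2|z|$. For $|z|\leq\frac12$ we have $\omega\geq\frac14$. So $\tau+\omega\geq\frac14$ on all of $\overline\D$.

The eigenvalues of $D^2R$ are $0$ and $1/R$. Hence the second identity gives $R^2|D^2\omega|\leq C$ and, for $I\leq A\leq\Lambda I$,
\[
R^2\,A:D^2\omega\leq2\Lambda\tau-\omega\leq(2\Lambda+1)\tau-\tfrac14 .
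\]
Let $\gamma=2(2\Lambda+1)^2$ and $g=1-e^{-\gamma\omega}$. Then $(2\Lambda+1)\tau-\gamma\tau^2\leq\frac18$, and therefore
\[
R^2\,A:D^2g\leq\gamma e^{-\gamma\omega}\Big((2\Lambda+1)\tau-\tfrac14-\gamma\tau^2\Big)\leq-\tfrac18\gamma e^{-2\gamma}=:-2\kappa .
\]
Moreover $0\leq g\leq1$, $g\approx\omega$, and $R|\nabla g|+R^2|D^2g|\leq C$. For $0<\beta<1$ and $j=1,2$ we have $|D^jR^{-\beta}|\leq C\beta R^{-j-\beta}$. Consequently,
\[
A:D^2(R^{-\beta}g)\leq(-2\kappa+C\beta)\,R^{-2-\beta}.
\]
We choose $\beta$ with $C\beta\leq\kappa$. Then $\varphi_b=\kappa^{-1}R^{-\beta}g$ has all the required properties.
\end{proof}

\end{document}
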